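\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\newcommand{\eps}{\varepsilon}
\newcommand{\Q}{\mathbb Q}
\newcommand{\cV}{\mathcal V}
\newcommand{\one}{\mathbf 1}
\newcommand{\ee}{\mathsf e}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Emb}{\operatorname{Emb}}
\title{Noncommutative obstructions to abundance\\ in asymmetric graph removal lemmas}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Fix a graph $F$. An $F$-coloured graph $H$ is $F$-abundant if its density is at least polynomial in $\eps$ in every large $F$-partite graph that is uniformly $\eps$-far from being $F$-free. The Ruzsa--Szemer\'edi construction attaches systems of linear equations to $H$. Gir\~ao, Hurley, Illingworth and Michel asked whether $H$ is abundant exactly when all these systems have polynomial supersaturation. We show that the answer is no. For every $d$, it remains no if the coefficients may be arbitrary $d\times d$ matrices, or commuting matrices of any size. This follows from a universality theorem: every finitely presented group gives a coloured graph whose linear obstructions to abundance are governed by the finite-dimensional representations of the group. If matrices of all sizes are allowed, the resulting criterion is undecidable for a single finite coloured graph. We also answer their question on gluing. Two $K_3$-abundant graphs glued along a monochromatic set need not form an abundant graph, and there is a pinchable graph on $105$ vertices that is not $K_3$-abundant.
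\end{abstract}

\section{Introduction}\label{secintro}

Fix a graph $F$, and call an $n$-vertex graph $\eps$-far from being $F$-free when no set of fewer than $\eps n^2$ edges meets all its copies of $F$. By the removal lemma of Ruzsa and Szemer\'edi \cite{RS} and of Erd\H{o}s, Frankl and R\"odl \cite{EFR}, such a graph contains $\delta n^{v(F)}$ copies of $F$, where $\delta=\delta(F,\eps)>0$. Fox bounded $1/\delta$ by a tower of height $O_F(\log(1/\eps))$ \cite{Fox}. Using Behrend's construction \cite{Behrend}, Alon showed that $\delta$ is polynomial in $\eps$ only when $F$ is bipartite \cite{Alon}.

Much better bounds can hold when a different graph $H$ is counted. Improving a result of Csaba \cite{Csaba}, Gishboliner, Shapira and Wigderson proved that a graph that is $\eps$-far from being triangle-free contains $\operatorname{poly}(\eps)n^5$ copies of $C_5$ \cite{GSW}. They called $H$ \emph{$F$-abundant} when a polynomial bound of this kind holds. The main problem in the subject is to describe the abundant graphs. Gir\~ao, Hurley, Illingworth and Michel \cite{GHIM} proposed an arithmetic and a structural approach to it. In this paper we give negative answers to the questions on which these approaches rest.

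We begin with the definitions. All graphs are finite and simple, and unless stated otherwise they have at least one edge and no isolated vertices. An $F$-coloured graph is a pair $(H,\sigma)$, where $\sigma\colon H\to F$ is a homomorphism. If $G$ is another $F$-coloured graph, then $\Hom_\sigma(H,G)$ and $\Emb_\sigma(H,G)$ count the colour-preserving homomorphisms and embeddings of $H$ in $G$. The graph $G$ is \emph{uniformly $\eps$-far} if it has a collection of edge-disjoint colour-preserving copies of $F$ that covers each vertex at least $\eps v(G)$ times. We call $(H,\sigma)$ \emph{$F$-abundant} if, for some $\kappa,C>0$, the bound $\Emb_\sigma(H,G)\ge\kappa\eps^Cv(G)^{v(H)}$ holds for every uniformly $\eps$-far $G$ whose order is large in terms of $\eps$. Sun, Wang, Yang and Zeng proved that an uncoloured graph is $F$-abundant exactly when one of its $F$-colourings is \cite[Corollary~1.6]{SWYZ}. It is therefore enough to study coloured graphs.

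An injection $\theta\colon V(F)\to\mathbb Z$ defines a linear system with a variable $x_{uv}$ for each edge $uv$ of $H$ and the equation
\begin{equation}\label{eqsystem}
\sum_{i\in\mathbb Z_\ell}\bigl(\theta(\sigma(v_{i+1}))-\theta(\sigma(v_i))\bigr)x_{v_iv_{i+1}}=0
\end{equation}
for each cycle $v_1\cdots v_\ell$ of $H$. Let $s$ be the dimension of its solution space. The system is \emph{abundant} if, for some $\kappa,C>0$, it has at least $\kappa\delta^CN^s$ solutions in every set $A\subseteq[N]$ with $|A|\ge\delta N$, provided that $N$ is large in terms of $\delta$. Requiring distinct values makes no difference, since only $O(N^{s-1})$ solutions repeat a value.

\begin{question}[{\cite[Question~5.4]{GHIM}}]\label{quesarith}
Is an $F$-coloured graph $F$-abundant if and only if all its systems \eqref{eqsystem} are abundant?
\end{question}

The second question is described in \cite[Section~5]{GHIM} as a major open question in the classification. A coloured graph is \emph{pinchable} if every subgraph with at least three vertices has a monochromatic, possibly empty, vertex cut.

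\begin{question}[\cite{GHIM}]\label{quesglue}
Is abundance preserved when two coloured graphs are glued along a monochromatic set of vertices? Is every pinchable $K_3$-coloured graph $K_3$-abundant?
\end{question}

We study a more generous version of the arithmetic criterion. A \emph{labelling of dimension $d$} is a family $T=(T_a)_{a\in V(F)}$ of rational $d\times d$ matrices such that $T_a-T_b$ is invertible whenever $ab\in E(F)$. It is \emph{commutative} if its matrices commute. For $A\subseteq[N]^d\times[N]^d$, let $G_A$ be the union, over all $(x,y)\in A$, of the copies of $F$ with vertices $(a,x+T_ay)$, $a\in V(F)$. These copies are edge-disjoint. We call $(H,\sigma)$ \emph{$T$-abundant} if there are $\kappa,C>0$ such that
\[
\Hom_\sigma(H,G_A)\ge\kappa\delta^CN^{d\,v(H)}\qquad\text{whenever } N\ge1 \text{ and } |A|\ge\delta N^{2d}>0.
\]
We call it \emph{linearly abundant} if it is $T$-abundant for every labelling $T$. By Lemma~\ref{lemhosts}, abundance implies linear abundance, and $T$-abundance for $T=\theta$ implies that the system \eqref{eqsystem} is abundant.

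Our main theorem shows that labellings can detect the representations of an arbitrary finitely presented group $\Gamma=\langle X\mid R\rangle$. Put $X^+=X\cup\{\ee\}$, where the new symbol $\ee$ stands for the identity, and let $D$ be a set of pairs of elements of $X^+$. A representation $\pi\colon\Gamma\to\operatorname{GL}_d(\Q)$ is \emph{admissible} if $d\ge1$ and $\pi(g)-\pi(g')$ is invertible for every $\{g,g'\}\in D$.

\begin{theorem}\label{thmmain}
From $X$, $R$ and $D$ one can compute a graph $F$ and an $F$-coloured graph $(H,\sigma)$ with the following properties for every $d\ge1$.
\begin{enumerate}[(i)]
\item If $\Gamma$ has an admissible representation of dimension $d$, then $(H,\sigma)$ is not $T$-abundant for some labelling $T$ of dimension $d$. In particular, it is not $F$-abundant.
\item If $(H,\sigma)$ is not $T$-abundant for a labelling $T$ of dimension $d$, then $\Gamma$ has an admissible representation of dimension at most $d$. If $T$ is commutative, this representation has abelian image.
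\end{enumerate}
\end{theorem}

Generalized quaternion groups now answer Question~\ref{quesarith} in a strong form.

\begin{corollary}\label{corarith}
For every $d\ge1$ there is a $K_{14}$-coloured graph that is not $K_{14}$-abundant, although it is $T$-abundant for every labelling $T$ that is commutative or has dimension at most $d$. In particular, all its systems \eqref{eqsystem} are abundant, and Question~\ref{quesarith} has a negative answer.
\end{corollary}

One could try to repair the criterion by allowing all labellings. The repaired criterion cannot be checked by an algorithm.

\begin{corollary}\label{corundecidable}
No algorithm decides, given a graph $F$ and an $F$-coloured graph $(H,\sigma)$, whether $(H,\sigma)$ is linearly abundant. Consequently, either abundance of a single coloured graph is undecidable, or some linearly abundant coloured graph is not abundant.
\end{corollary}

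The nine-vertex graph from which we build $H$ also answers both parts of Question~\ref{quesglue}.

\begin{theorem}\label{thmglue}
There are two $K_3$-abundant coloured graphs whose common vertices all have the same colour and whose union is not $K_3$-abundant. Moreover, there is a pinchable $K_3$-coloured graph on $105$ vertices whose underlying graph is not $K_3$-abundant.
\end{theorem}

The earlier results pointed towards a positive answer to Question~\ref{quesarith}. Gir\~ao, Hurley, Illingworth and Michel showed that the systems determine abundance for coloured cycles, and they noted that every known proof of non-abundance passed through such a system \cite{GHIM}. Sun, Wang, Yang and Zeng extended the implication from graphs to systems to all uniformities and recorded the converse as open \cite[Section~4.1]{SWYZ}. They also proved that abundance is undecidable for infinite families enumerated by a Turing machine, whereas Corollary~\ref{corundecidable} concerns one finite graph. The triangle-free tripartite graphs shown not to be $K_3$-abundant in \cite{GSW,GHIM} require a positive answer to Ruzsa's question on equations of genus one \cite{Ruzsa}, which is still open \cite{HS}. All our results are unconditional.

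We use several known ideas. Lemma~\ref{lemstress} is Behrend's argument, in the form that is now called combinatorial degeneration; see \cite{HS}. The quadratic forms in it are matrix versions of the positive semidefinite stresses of rigidity theory \cite{Connelly}. Lemma~\ref{lemclosure} iterates the collision argument behind the bounds for equations of genus at least two \cite{Ruzsa,GHIM}. The encoding of relations by linear configurations goes back to von Staudt, and K\"uhne and Yashfe used it to prove undecidability results for matroids \cite{KY}. The new difficulty here is that such a configuration is made of triangles, and one triangle already destroys abundance for every labelling. We must simulate triangles in a way that works only when the labelling satisfies the relations.

\paragraph{Proof sketch.}
We first build a graph out of triangles. It has three output vertices, and the linear relations on its triangles force the outputs to be equal when the labelling satisfies the relations of $\Gamma$. We then replace each triangle by a copy of the Petersen graph with one vertex deleted. This triangle-free graph behaves like a triangle as long as its three vertices of one colour are equal. Further copies, which we call relays, carry the equality of the outputs back to every place where it is needed. The construction is thus circular. For an admissible representation, we choose the labels so that each relay shrinks errors by a large factor. The circle then closes to a positive semidefinite quadratic form, and Behrend's argument applies.

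For an arbitrary labelling, we consider the space $W$ of directions in which the Cauchy--Schwarz inequality can separate the three outputs. It contains the defect of each relation. The relays propagate these directions backwards, which makes $W$ invariant under the generators. Hence either $\Q^d/W$ is an admissible representation, or $W=\Q^d$. In the second case every vertex of $H$ can be moved independently, and this gives the polynomial count.

Section~\ref{secprelim} gives the criteria for and against $T$-abundance. Section~\ref{secproof} proves Theorem~\ref{thmmain}. Section~\ref{secapps} deduces the corollaries, proves Theorem~\ref{thmglue}, and states what remains open.

\section{Preliminaries}\label{secprelim}

In this section we fix $F$, a labelling $T$ of dimension $d$, and an $F$-coloured graph $(H,\sigma)$. Implicit constants may depend on them. We write $|x|$ for the Euclidean norm of a vector $x$.

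A \emph{potential} is a map $\phi\colon V(H)\to\Q^d$. For a vertex or a set of vertices $U$, the potential $x\one_U$ equals $x$ on $U$ and zero elsewhere. The \emph{affine} potentials are those of the form $v\mapsto x+T_{\sigma(v)}y$. For every potential $\phi$ and every edge $f$, there is exactly one pair $\omega_f(\phi)=(x,y)$ whose affine potential agrees with $\phi$ at both ends of $f$. The colour-preserving homomorphisms from $H$ to $G_A$ correspond to the potentials with $\omega_f(\phi)\in A$ for every edge $f$. We call these \emph{$A$-potentials}. Their coordinates have size $O(N)$ and bounded denominators.

If $a,b,c$ form a triangle of $F$, then $x,y,z$ are the values of an affine potential at the colours $a,b,c$ exactly when
\begin{equation}\label{eqtriangle}
y=\alpha x+\gamma z,\qquad \alpha=(T_b-T_c)(T_a-T_c)^{-1},\qquad \gamma=I-\alpha=(T_a-T_b)(T_a-T_c)^{-1}.
\end{equation}
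Both $\alpha$ and $\gamma$ are invertible.

The first lemma compares the three notions of abundance. It is the usual Ruzsa--Szemer\'edi argument.

\begin{lemma}\label{lemhosts}
If $(H,\sigma)$ is $F$-abundant, then it is $T$-abundant. If it is $T$-abundant for the one-dimensional labelling given by an injection $\theta\colon V(F)\to\mathbb Z$, then the system \eqref{eqsystem} is abundant.
\end{lemma}

\begin{proof}
Let $|A|\ge\delta N^{2d}$ and $n=v(G_A)=O(N^d)$. Start with the $|A|$ defining copies of $F$. While some vertex lies in at least one but fewer than $\delta N^{2d}/(2n)$ of the remaining copies, discard those copies. At least $\delta N^{2d}/2$ copies survive. Their union $G'$ is uniformly $\eps$-far with $\eps=\Omega(\delta)$, and $v(G')^2\ge\delta N^{2d}/2$.

Let $q>v(F)$ be prime, and let $G''$ be the blow-up of $G'$ in which each vertex is replaced by a copy of $\mathbb F_q$. Choose distinct $\lambda_a\in\mathbb F_q$ for $a\in V(F)$. The maps $a\mapsto s+\lambda_at$, with $s,t\in\mathbb F_q$, give $q^2$ edge-disjoint copies of $F$ above each surviving copy. Thus $G''$ is uniformly $\eps$-far. For large $q$, abundance gives
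\[
\Hom_\sigma(H,G_A)\ge q^{-v(H)}\Emb_\sigma(H,G'')\ge\kappa\eps^Cv(G')^{v(H)}.
\]
This proves the first assertion.

For the second, let $A\subseteq[N]$ and apply $T$-abundance to $[N]\times A$. The second coordinates of the pairs $\omega_f(\phi)$ form a solution of \eqref{eqsystem} in $A$. If $H$ has $k$ components, then each solution arises $O(N^k)$ times, and the solution space has dimension $v(H)-k$.
\end{proof}

A \emph{stress} is a nonzero positive semidefinite rational quadratic form on potentials that vanishes on all affine potentials and is a sum of forms each depending only on the values at the ends of one edge.

\begin{lemma}\label{lemstress}
If $(H,\sigma)$ has a stress, then it is not $T$-abundant.
\end{lemma}

\begin{proof}
Write the stress as $\Phi(\phi)=\sum_f\Phi_f(\omega_f(\phi))$, where each $\Phi_f$ is a quadratic form on $\Q^{2d}$. Since $\Phi$ vanishes on affine potentials, $\sum_f\Phi_f=0$. The tuples $(\omega_f)$ that come from a potential are the solutions of a fixed system of homogeneous linear equations with integer coefficients. Let $C_0\ge2$ be an integer exceeding the sum of the absolute values of these coefficients.

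For a large integer $k$, put $M=2^k$ and $N=(C_0M)^k$. Consider the vectors $\sum_{i=0}^{k-1}(C_0M)^i\omega^{(i)}$ with digits $\omega^{(i)}\in[M]^{2d}$. Partition them according to the values $\sum_i\Phi_f(\omega^{(i)})$, $f\in E(H)$, and let $A$ be a largest part. Then $|A|\ge2^{-O(k)}N^{2d}$.

Let $\phi$ be an $A$-potential. By the choice of $C_0$, the linear equations hold digit by digit, so the $i$th digits of the vectors $\omega_f(\phi)$ come from a potential $\phi_i$. The definition of $A$ and the identity $\sum_f\Phi_f=0$ give $\sum_i\Phi(\phi_i)=0$. Hence every $\phi_i$ lies in the kernel of $\Phi$, which is a proper subspace. There are $O(M^{d\,v(H)-1})$ possibilities for each $\phi_i$, and so $\Hom_\sigma(H,G_A)\le2^{-k^2+O(k)}N^{d\,v(H)}$. This rules out a polynomial lower bound.
\end{proof}

We next give a sufficient condition. Two potentials are \emph{separated} if no edge meets both their supports. Let $\cV(H)$ be the smallest vector space of potentials that contains the affine potentials and has the following property:
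\begin{equation}\label{eqrule}
\text{if $\phi$ and $\psi$ are separated and $\phi+\psi\in\cV(H)$, then $\phi\in\cV(H)$.}
\end{equation}

\begin{lemma}\label{lemclosure}
If $\cV(H)$ contains every potential, then $(H,\sigma)$ is $T$-abundant.
\end{lemma}

\begin{proof}
Call a space $V$ of potentials good if, for some $\kappa,C>0$, it contains at least $\kappa\delta^CN^{\dim V}$ $A$-potentials whenever $|A|\ge\delta N^{2d}$. The space of affine potentials is good. It suffices to show that $V+\Q\phi$ is good whenever $V$ is good, $\phi$ and $\psi$ are separated, $\phi+\psi\in V$, and $\phi\notin V$.

The $A$-potentials in $V$ lie on $O(N^{\dim V-1})$ lines parallel to $\phi+\psi$. By the Cauchy--Schwarz inequality, there are $\Omega(\delta^{2C}N^{\dim V+1})$ pairs $(\chi,t)\in V\times\Q$ for which $\chi$ and $\chi+t(\phi+\psi)$ are both $A$-potentials. On each edge, $\chi+t\phi$ agrees with one of these two, so it is an $A$-potential. Distinct pairs give distinct potentials because $\phi\notin V$.
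\end{proof}

For a subspace $W\subseteq\Q^d$, a vertex $v$ is \emph{$W$-free} if $x\one_v\in\cV(H)$ for all $x\in W$. It is \emph{free} if it is $\Q^d$-free. Let $G$ be another $F$-coloured graph. A linear map $L$ from potentials on $G$ to potentials on $H$ is \emph{local} if, for every edge $f$ of $H$, there is an edge $f'$ of $G$ such that $L\phi$ vanishes on $f$ whenever $\phi$ vanishes on $f'$.

\begin{lemma}\label{lemlocal}
The following statements hold.
\begin{enumerate}[(i)]
\item If all non-free neighbours of a vertex have the same colour, then that vertex is free.
\item If $L$ is local and maps affine potentials into $\cV(H)$, then $L\cV(G)\subseteq\cV(H)$. In particular, this holds for extension by zero when $G$ is an induced subgraph of $H$ and all other vertices of $H$ are free.
\end{enumerate}
\end{lemma}

\begin{proof}
For (i), take an affine potential with a prescribed value at the vertex that vanishes at its non-free neighbours. Subtract its values at the free neighbours and apply \eqref{eqrule}. For (ii), a local map takes separated potentials to separated potentials. Hence $L^{-1}\cV(H)$ contains the affine potentials and has property \eqref{eqrule}.
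\end{proof}

We finish with the basic building block. Let $P$ have vertices $a_j,b_j,c_j$ for $j\in[3]$, and edges
\[
a_jb_j,\quad a_jc_j\quad(j\in[3]),\qquad b_ic_j\quad(i\ne j).
\]
This is the Petersen graph with one vertex deleted. In a coloured copy of $P$, the vertices $a_j,b_j,c_j$ always have colours $a,b,c$ for some triangle $abc$ of $F$. For vectors $x_j,y_j,z_j$, $j\in[3]$, put
\[
\Psi=\sum_{j=1}^3\bigl(|x_j|^2+|y_j|^2+|z_j|^2+2\langle x_j,y_j+z_j\rangle\bigr)+\sum_{i\ne j}\langle y_i,z_j\rangle.
\]
Write $\bar x$ for the mean of the $x_j$ and $\tilde x_j=x_j-\bar x$, and similarly for $y$ and $z$. The \emph{form of a coloured copy of $P$} is obtained by substituting $x_j=\alpha\phi(a_j)$, $y_j=-\phi(b_j)$ and $z_j=\gamma\phi(c_j)$, with $\alpha,\gamma$ as in \eqref{eqtriangle}. Each of its terms involves one vertex or one edge.

\begin{lemma}\label{lemgadget}
In the coloured graph $P$, every vertex is free. The form of $P$ vanishes on affine potentials, and
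\begin{align}
\Psi&\ge3|\bar x+\bar y+\bar z|^2-3\sum_j|\tilde x_j|^2,\label{eqmean}\\
\Psi&\ge\frac14\sum_j|\tilde z_j|^2-5\sum_j|\tilde x_j|^2.\label{eqrelay}
\end{align}
\end{lemma}

\begin{proof}
Let $x\in\Q^d$ and $z=-\gamma^{-1}\alpha x$. Apply \eqref{eqrule} to the affine potentials with values $(x,\alpha x,0)$ and $(x,0,z)$. This shows that $x\one_{a_j}+\alpha x\one_{b_j}$ and $x\one_{a_j}+z\one_{c_j}$ lie in $\cV(P)$. Their difference is supported on the non-adjacent vertices $b_j$ and $c_j$. Thus both are free, and then so is $a_j$.

Expanding around the means gives
\[
\Psi=3|\bar x+\bar y+\bar z|^2+\sum_j\bigl(|\tilde x_j|^2+|\tilde y_j|^2+|\tilde z_j|^2+2\langle\tilde x_j,\tilde y_j+\tilde z_j\rangle-\langle\tilde y_j,\tilde z_j\rangle\bigr).
\]
By \eqref{eqtriangle}, the form of $P$ therefore vanishes on affine potentials. The $j$th summand equals
\[
\tfrac14|\tilde y_j+\tilde z_j+4\tilde x_j|^2+\tfrac34|\tilde y_j-\tilde z_j|^2-3|\tilde x_j|^2,
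\]
which proves \eqref{eqmean}. For \eqref{eqrelay}, bound the summand using $\langle y,z\rangle\le\frac12|y|^2+\frac12|z|^2$, $2\langle x,y\rangle\ge-2|x|^2-\frac12|y|^2$ and $2\langle x,z\rangle\ge-4|x|^2-\frac14|z|^2$.
\end{proof}

\section{Proof of universality}\label{secproof}

By adding generators for inverses and padding with $\ee$, we may assume that $R$ is nonempty and that each relator is a word of length at least two in $X^+$, without inverses. This does not change the admissible representations.

Let $\Sigma=\{0,1,2\}\cup X^+$. The graph $F$ has two vertices $a$ and $a^*$ for each $a\in\Sigma$. All pairs of vertices are adjacent, except for the pairs within $X^+$ that do not belong to $D$.

We may restrict attention to labellings with $T_0=0$ and $T_1=I$. Indeed, replacing each $T_a$ by $(T_a-T_0)(T_1-T_0)^{-1}$ preserves commutativity and the set of affine potentials, and hence the spaces $\cV$. For $g\in X^+$, define the invertible matrices
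\[
\rho_g=I-T_g^{-1},\qquad M_g=\rho_\ee^{-1}\rho_g.
\]
Note that $M_\ee=I$. For a relator $r$, let $M_r$ be the corresponding product of the matrices $M_g$.

\subsection{The construction}

We start with a graph made of triangles. A potential on it is \emph{consistent} if it satisfies \eqref{eqtriangle} on every triangle.

For $g\in X^+$, a \emph{$g$-step} from $u$ to $u'$ consists of two triangles $uwp$ and $wu'p'$. The vertices $u,u'$ have colour $0$, the middle vertex $w$ has colour $1$, the \emph{first tip} $p$ has colour $g$, and the \emph{second tip} $p'$ has colour $\ee$. Consistency means that $\phi(p)=T_g(\phi(w)-\rho_g\phi(u))$ and $\phi(p')=T_\ee(\phi(w)-\rho_\ee\phi(u'))$. Eliminating $\phi(w)$ leaves the single condition
\begin{equation}\label{eqstep}
\phi(u')=M_g\phi(u)+\rho_\ee^{-1}\bigl(T_g^{-1}\phi(p)-T_\ee^{-1}\phi(p')\bigr).
\end{equation}

Write $X^+=\{g_1,\ldots,g_m\}$ with $g_1=\ee$. The graph $J_0$ has the following parts.
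\begin{itemize}
\item For each $r\in R$, there is a \emph{ring}. It is a closed sequence of steps from a vertex $u_r$ back to $u_r$, with one step for each letter of $r$, read from right to left. Let $p_r$ be the second tip of its last step.
\item There is a \emph{chain}. It begins with a $g_i$-step from $u_{i-1}$ to $u_i$ for each $i\in[m]$. It continues with one $\ee$-step for each $r\in R$, whose first tip is $p_r$. Its last vertex is the \emph{output} $u_*$.
\end{itemize}
No other vertices are identified. The \emph{pins} are $u_0$ and all tips other than the vertices $p_r$. By \eqref{eqstep}, there is exactly one consistent potential that vanishes on all pinned tips and has given values at $u_0$ and at the vertices $u_r$. It satisfies
\begin{equation}\label{eqoutput}
\phi(u_i)=M_{g_i}\phi(u_{i-1})\quad(i\in[m]),\qquad \phi(u_*)=\phi(u_m)+\sum_{r\in R}(M_r-I)\phi(u_r).
\end{equation}

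Let $J$ be the union of three copies of $J_0$ that share exactly their pins. We call these copies the \emph{sheets}, and write $u^j$ for the copy of a vertex $u$ in sheet $j$. Form $K$ from $J$ by adding a vertex $h$ of colour $2$ adjacent to $u_*^1,u_*^2,u_*^3$ and, for each $v\in V(J)$, a path $h\,v'\,v''\,v$. Here $v'$ and $v''$ are new vertices of colours $0$ and $2$. The \emph{parents} of $v'$, $v''$ and $v$ are $h$, $v'$ and $v''$, respectively.

We now define $(H,\sigma)$. It has a \emph{class} $Z_t$ for each $t\in V(K)$, whose vertices have the colour of $t$. The first two operations below fill the classes.
\begin{enumerate}
\item For each triangle $\tau=uvw$ of $J$, taken in a fixed order, add a new copy $P_\tau$ of $P$. Put its vertices $a_j$ in $Z_u$, its vertices $b_j$ in $Z_v$, and its vertices $c_j$ in $Z_w$.
\item For each $t\in V(K)$, add three new \emph{inputs} $a_1^t,a_2^t,a_3^t$. If $t\ne h$, put them in the class of the parent of $t$. Put $a_j^h$ in the class of $u_*^j$.
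\item For each $t\in V(K)$, say of colour $c$, add five new \emph{private} vertices that lie in no class: $b_1^t,b_2^t,b_3^t$ of colour $c^*$, and $c_2^t,c_3^t$ of colour $c$. Add edges so that, for every $w\in Z_t$, the inputs and private vertices of $t$ form a copy of $P$ with $c_1=w$. The union of these copies is the \emph{relay of $t$}.
\end{enumerate}
Thus every vertex of $Z_t$ is adjacent to $a_1^t,b_2^t,b_3^t$. Its other neighbours lie in the single copy $P_\tau$ or relay for which it was created. If $t\notin V(J)$, then $Z_t$ consists of the inputs of the children of $t$. We write $\alpha_t,\gamma_t$ for the matrices \eqref{eqtriangle} of the relay of $t$. They depend only on its three colours.

\subsection{From a representation to a stress}

\begin{proof}[Proof of Theorem~\ref{thmmain}(i)]
Let $\pi$ be admissible. Choose a nonzero rational $\lambda$ such that $I-\lambda\pi(g)$ is invertible for every $g\in X^+$, and set
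\[
T_0=0,\qquad T_1=I,\qquad T_g=(I-\lambda\pi(g))^{-1}\quad(g\in X^+).
\]
Then $\rho_g=\lambda\pi(g)$ and $M_g=\pi(g)$. The matrices $T_g$ and $T_g-I=T_g\rho_g$ are invertible. So is $T_g-T_{g'}=T_g(\rho_g-\rho_{g'})T_{g'}$ for $\{g,g'\}\in D$. Let $T_2=\mu I$, where $\mu\in\Q$ is not an eigenvalue of any preceding label. Finally, choose distinct positive integers $n_a$ for $a\in\Sigma$ and put $T_{a^*}=T_a+n_a\eta I$. This is a labelling for every sufficiently small rational $\eta>0$. By \eqref{eqtriangle}, every relay has $\|\alpha_t\|=O(\eta)$ and $\gamma_t=I-\alpha_t$. In the rest of this proof, all constants are independent of $\eta$.

Let $\phi$ be a potential on $H$, and put
\[
\Delta_t=\max_{w,w'\in Z_t}|\phi(w)-\phi(w')|^2,\qquad\Delta=\sum_{t\in V(K)}\Delta_t.
\]
Fix a representative in $Z_v$ for each $v\in V(J)$, choosing $a_j^h$ when $v=u_*^j$. The values at the representatives form a potential $\phi_J$ on $J$. For a triangle $\tau=uvw$ of $J$ with matrices $\alpha,\gamma$, let $\ell_\tau=\alpha\phi_J(u)-\phi_J(v)+\gamma\phi_J(w)$, and put $\Lambda=\sum_\tau|\ell_\tau|^2$. The graph $J$ has no starred colours, so these linear forms do not depend on $\eta$.

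Suppose that $\Lambda=0$. Then the difference of $\phi_J$ on two sheets is a consistent potential on $J_0$ that vanishes on all pins. Since $M_r=\pi(r)=I$ for every $r\in R$, it vanishes at the output by \eqref{eqoutput}. Hence each difference $\phi(a_i^h)-\phi(a_j^h)$ is a linear function of the $\ell_\tau$, and for every $\phi$ we have
\begin{equation}\label{eqsignal}
|\phi(a_i^h)-\phi(a_j^h)|^2=O(\Lambda).
\end{equation}

Let $\Phi_1$ be the sum of the forms of the copies $P_\tau$. For $P_\tau$, the vector $\bar x+\bar y+\bar z$ differs from $\ell_\tau$ by $O(\sqrt\Delta)$, and $\sum_j|\tilde x_j|^2=O(\Delta)$. Thus \eqref{eqmean} gives a constant $C_1>0$ with
\[
\Phi_1\ge\Lambda-C_1\Delta.
\]

Let $\Phi_2$ be the sum of the forms of all the copies of $P$ that make up the relays. Consider the copy in the relay of $t$ with $c_1=w$. When $\|\alpha_t\|\le\frac12$, it satisfies
\[
\sum_j|\tilde z_j|^2\ge\tfrac12|z_1-z_2|^2\ge\tfrac18|\phi(w)-\phi(c_2^t)|^2.
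\]
It also satisfies $\sum_j|\tilde x_j|^2=O(\eta^2(\Delta+\Lambda))$. For $t\ne h$ this holds because the inputs lie in one class, and for $t=h$ it follows from \eqref{eqsignal}. Since $\sum_{w\in Z_t}|\phi(w)-\phi(c_2^t)|^2\ge\Delta_t/2$, inequality \eqref{eqrelay} gives
\[
\Phi_2\ge\frac{\Delta}{64}-O(\eta^2)(\Delta+\Lambda).
\]
Therefore $\Phi_1+64(C_1+1)\Phi_2\ge(1-O(\eta^2))(\Delta+\Lambda)$. For small $\eta$, this form is positive semidefinite and nonzero. It is a stress by Lemma~\ref{lemgadget}. Lemmas~\ref{lemstress} and~\ref{lemhosts} complete the proof.
\end{proof}

\subsection{From a labelling to a representation}

Now let $T$ be any labelling with $T_0=0$ and $T_1=I$. We first find the potentials that are available whether or not the relations hold.

\begin{lemma}\label{lemcircuit}
Every consistent potential on $J_0$ belongs to $\cV(J_0)$.
\end{lemma}

\begin{proof}
Let $B_r$ consist of the middle vertex and the two tips of the first step of the ring of $r$. This is not the last step, so all outside neighbours of $B_r$ have colour $0$. A consistent potential supported on $B_r$ is the restriction of an affine potential that vanishes on colour $0$. It therefore lies in $\cV(J_0)$.

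Delete all the sets $B_r$. What remains is a connected graph $J'$ whose blocks are triangles. Root it at a vertex. For a triangle $\tau$, let $v_\tau$ be its vertex closest to the root, and let $U_\tau$ be the component of $J'-v_\tau$ containing its other two vertices. The restriction to $U_\tau$ of any affine potential vanishing at $v_\tau$ lies in $\cV(J')$. Working outwards from the root shows that these potentials and the constants span all consistent potentials on $J'$.

Extend a potential from $J'$ to $J_0$ by giving each deleted middle vertex the value zero and determining the deleted tips by \eqref{eqtriangle}. This map $L$ is local. A consistent potential $\phi$ on $J_0$ differs from $L(\phi|_{J'})$ by a sum of consistent potentials supported on the sets $B_r$. In particular, $L$ maps affine potentials into $\cV(J_0)$. Lemma~\ref{lemlocal}(ii) now gives the result.
\end{proof}

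The \emph{lift} of a potential $\phi$ on $K$ is the potential $\hat\phi$ on $H$ defined by
\[
\hat\phi=\phi(t)\ \text{ on }Z_t\cup\{c_2^t,c_3^t\},\qquad\hat\phi(b_j^t)=\alpha_t\hat\phi(a_j^t)+\gamma_t\phi(t).
\]
For a potential $\phi$ on $J_0$, let $\phi^K$ be the potential on $K$ that equals $\phi$ on each sheet and vanishes outside $J$.

\begin{lemma}\label{lemlift}
The space $\cV(H)$ contains the lift of $x\one_t$ for every $t\in V(K)\setminus V(J)$ and $x\in\Q^d$. It also contains the lift of $\phi^K$ for every consistent potential $\phi$ on $J_0$.
\end{lemma}

\begin{proof}
Lifting is local and takes affine potentials to affine potentials, so it maps $\cV(K)$ into $\cV(H)$. In $K$, the vertices $h$ and $v'$ have monochromatic neighbourhoods and are therefore free. Each $v''$ then has at most one non-free neighbour, so it is free as well. Consequently the local map $\phi\mapsto\phi^K$ takes affine potentials into $\cV(K)$. Apply Lemmas~\ref{lemlocal}(ii) and~\ref{lemcircuit}.
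\end{proof}

Let $U_j\subseteq V(H)$ consist of the classes and the private vertices of all non-pin vertices of sheet $j$. The sets $U_1,U_2,U_3$ are disjoint, no edge joins two of them, and $a_j^h\in U_j$. Let $W$ be the set of $x\in\Q^d$ such that, for each $j\in[3]$, some potential $\chi_j$ supported on $U_j$ satisfies
\begin{equation}\label{eqW}
\chi_j(a_j^h)=x,\qquad\chi_j+\alpha_hx\one_{b_j^h}\in\cV(H).
\end{equation}
This is a subspace. Define $W_h=\gamma_h^{-1}\alpha_hW$ and, if $t$ has parent $p$, define $W_t=\gamma_t^{-1}\alpha_tW_p$. The next lemma carries $W$ through the relays.

\begin{lemma}\label{lemrelease}
For every $t\in V(K)$, the vertices $c_2^t,c_3^t$ are $W_t$-free and the vertices $b_1^t,b_2^t,b_3^t$ are $\gamma_tW_t$-free. If $t$ has parent $p$, then its inputs are $W_p$-free.
\end{lemma}

\begin{proof}
We use induction, treating each parent before its children, and omit the superscript $t$. Let $x\in W$ if $t=h$, and let $x\in W_p$ otherwise. Put $y=\alpha_tx$ and $z=-\gamma_t^{-1}y$.

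We first find potentials $\chi_j$ with
\begin{equation}\label{eqfirst}
\chi_j+y\one_{b_j}\in\cV(H)\qquad(j\in[3]).
\end{equation}
For $t=h$, take them from \eqref{eqW}. For $t\ne h$, we claim that $\chi_j=x\one_{a_j}$ works. Since $p\notin V(J)$, the lift of $x\one_p$ lies in $\cV(H)$. By induction, we may subtract its values at the private vertices of $p$. The remaining potential is supported on $Z_p$ and on the vertices $b_j^{s}$ for the children $s$ of $p$. This set induces the matching with edges $a_j^sb_j^s$, so \eqref{eqrule} proves the claim.

Let $\psi$ be the lift of $z\one_t$ if $t\notin V(J)$, and the lift of $z\one_{V(J)}$ if $t\in V(J)$. Constant potentials are consistent, so $\psi\in\cV(H)$ by Lemma~\ref{lemlift}. It equals $0$ at each $a_j$, equals $-y$ at each $b_j$, and equals $z$ at $c_2$ and $c_3$. Hence
\[
\psi'=\psi+\sum_{j=1}^3(\chi_j+y\one_{b_j})\in\cV(H)
\]
vanishes at $b_1,b_2,b_3$.

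Let $j\in\{2,3\}$. We check that $\chi_j+z\one_{c_j}$ is separated from the rest of $\psi'$. The neighbours of $c_j$ are $a_j$ and two of the vertices $b_i$. If $t\ne h$, the neighbours of $a_j$ other than $b_j,c_j$ are $a_1^p,b_2^p,b_3^p$, and $\psi'$ vanishes at all three. If $t=h$, the rest of $\psi'$ is supported on the other two sets $U_i$, the vertex $c_{5-j}$, the class $Z_h$, and the vertices $b_i^{v'}$. None of these has a neighbour in $U_j$, because $j\ne1$. This proves the separation.

Thus $\chi_j+z\one_{c_j}\in\cV(H)$. Subtracting it from \eqref{eqfirst} leaves a potential supported on the non-adjacent vertices $b_j$ and $c_j$. So $y\one_{b_j}$ and $z\one_{c_j}$ lie in $\cV(H)$ for $j\in\{2,3\}$. Next, $\psi-z\one_{c_2}-z\one_{c_3}$ vanishes at all three neighbours of $b_1$, and therefore $y\one_{b_1}\in\cV(H)$. Finally, \eqref{eqfirst} gives $\chi_j\in\cV(H)$ for every $j$, which is the assertion about the inputs.
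\end{proof}

We can now use the relays to cut the chain, and this closes the circle.

\begin{lemma}\label{leminvariant}
The space $W$ contains the image of $M_r-I$ for every $r\in R$, and $M_gW=W$ for every $g\in X$.
\end{lemma}

\begin{proof}
Let $\phi$ be a consistent potential on $J_0$ that vanishes on all pins. The lift of $\phi^K$ is a sum of three pairwise separated potentials, supported on the sets $U_j\cup\{b_j^h\}$. They show that $\phi(u_*)\in W$. The first assertion follows from \eqref{eqoutput}.

All vertices $v$ of $J$ of colour $0$ are reached from $h$ by paths with the same colours. Hence there is one invertible matrix $E$ with $W_v=EW$ for all of them. Fix $i\in[m]$ and $x\in EW$. Let $\phi$ be the consistent potential on $J_0$ that vanishes on all rings and all tips and has $\phi(u_i)=x$. By \eqref{eqoutput}, $\phi(u_*)=M_{g_m}\cdots M_{g_{i+1}}x$.

Fix $j\in[3]$ and put $v=u_i^j$. The lift of $\phi^K$ lies in $\cV(H)$. Since $x\in W_v$, Lemma~\ref{lemrelease} allows us to subtract its values at the private vertices of $v$. Call the result $\psi$. It vanishes at $a_1^v,b_2^v,b_3^v$, on the classes of all tips, on the classes $Z_t$ with $t\notin V(J)$, and at $c_2^h,c_3^h$.

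Consider the part of the chain in sheet $j$ that runs from $v$ to $u_*^j$. Let $U$ consist of the vertices of the copies $P_\tau$ for the triangles in this part, the private vertices of its vertices of colour $0$ or $1$ other than $v$, and the vertices $a_j^h,b_j^h$. Every edge leaving $U$ has an end in the list of zeros above. Hence the restriction of $\psi$ to $U$ lies in $\cV(H)$. It is supported on $U_j\cup\{b_j^h\}$, and its values at $a_j^h$ and $b_j^h$ are $\phi(u_*)$ and $\alpha_h\phi(u_*)$. Since $j$ was arbitrary, $\phi(u_*)\in W$. We have proved that
\[
M_{g_m}\cdots M_{g_{i+1}}EW\subseteq W\qquad(i\in[m]).
\]
The matrices are invertible, so these inclusions are equalities. The case $i=m$ gives $EW=W$. The cases $i=m-1,\ldots,1$ then give $M_{g_{i+1}}W=W$ in turn, and $X=\{g_2,\ldots,g_m\}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmmain}(ii)]
Suppose first that $W=\Q^d$. By Lemma~\ref{lemrelease}, all private vertices are free, and so are all inputs $a_j^t$ with $t\ne h$. Every neighbour of $a_j^h$ is then free, so $a_j^h$ is free. The remaining vertices induce the disjoint union of the copies $P_\tau$. They are free by Lemmas~\ref{lemgadget} and~\ref{lemlocal}(ii). Lemma~\ref{lemclosure} now shows that $(H,\sigma)$ is $T$-abundant, contrary to the hypothesis.

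Thus $W\ne\Q^d$. By Lemma~\ref{leminvariant}, the matrices $M_g$ induce a representation of $\Gamma$ on the nonzero space $\Q^d/W$. For $\{g,g'\}\in D$, the matrix
\[
M_g-M_{g'}=\rho_\ee^{-1}T_{g'}^{-1}(T_g-T_{g'})T_g^{-1}
\]
is invertible and preserves $W$, so it is invertible on the quotient. The representation is therefore admissible. If $T$ is commutative, then the matrices $M_g$ commute.
\end{proof}

\section{Applications}\label{secapps}

We first choose the groups needed for the two corollaries. We then use Lemma~\ref{lemgadget} to answer the question on gluing.

\subsection{Linear systems do not determine abundance}

\begin{proof}[Proof of Corollary~\ref{corarith}]
Let $n>d$ be a power of two, and consider
\[
\Gamma=\langle f,g,z\mid f^nz,\ g^2z,\ (fg)^2z,\ z^2\rangle.
\]
Let $D$ contain all pairs in $\{\ee,f,g,z\}$. The relators already have the form required in Section~\ref{secproof}, so $|\Sigma|=7$ and $F=K_{14}$.

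The quaternions $f=\cos(\pi/n)+\mathbf i\sin(\pi/n)$, $g=\mathbf j$ and $z=-1$ satisfy the relations and generate a finite group. Let them act by left multiplication on the rational span of this group. The four quaternions $1,f,g,z$ are distinct, and multiplication by a nonzero quaternion is injective. This representation is thus admissible, and $(H,\sigma)$ is not $K_{14}$-abundant by Theorem~\ref{thmmain}(i).

In any admissible representation $\pi$, we have $\pi(z)^2=I$ with $\pi(z)-I$ invertible. Hence $\pi(z)=-I$ and $\pi(f)^n=-I$. The polynomial $x^n+1$ is irreducible over $\Q$, so the dimension is at least $n>d$. If the image were abelian, then $(fg)^2=g^2$ would give $\pi(f)^2=I$, contradicting $\pi(f)^n=-I$. Theorem~\ref{thmmain}(ii) therefore gives $T$-abundance for all the stated labellings. The assertion about \eqref{eqsystem} follows from Lemma~\ref{lemhosts}.
\end{proof}

\subsection{Undecidability}

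We need two classical results.

\begin{theorem}[Slobodskoi \cite{Slobodskoi}]\label{thmslob}
No algorithm decides, given a finite group presentation and a word $w$, whether $w$ is nontrivial in some finite quotient of the group.
\end{theorem}

\begin{theorem}[Malcev \cite{Malcev}]\label{thmmalcev}
Every nontrivial element of a finitely generated subgroup of $\operatorname{GL}_d(\Q)$ is nontrivial in some finite quotient of that subgroup.
\end{theorem}

\begin{proof}[Proof of Corollary~\ref{corundecidable}]
Given a finitely presented group $\Gamma_0$ and a word $w$, form $\Gamma$ by adding generators $f,g,s$ and relations $f=w$ and $g=sfs^{-1}$. Let $D$ consist of the pair $\{f,g\}$. An admissible representation has $\pi(w)\ne I$. If one exists, then $w$ is nontrivial in a finite quotient of $\Gamma_0$ by Theorem~\ref{thmmalcev}.

Conversely, suppose that $w$ has order $k\ge2$ in a finite quotient. Let $\pi$ be the rational regular representation of this quotient, and put $B=\pi(w)$. Then $B$ is a direct sum of permutation matrices of $k$-cycles, so it is conjugate over $\mathbb C$ to $\zeta B$ for a primitive $k$th root of unity $\zeta$. It follows that $\det(S)\det(BS-SB)$ is a nonzero polynomial in the entries of $S$. Choose a rational matrix $S$ at which it does not vanish. Setting $\pi(s)=S$ extends $\pi$ to an admissible representation of $\Gamma$.

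By Theorem~\ref{thmmain}, the coloured graph computed from $\Gamma$ and $D$ is linearly abundant exactly when $w$ is trivial in every finite quotient of $\Gamma_0$. Theorem~\ref{thmslob} gives the first assertion. The second follows because abundance implies linear abundance.
\end{proof}

\subsection{Gluing along a monochromatic set}

We use the following cases of the two constructions in \cite[Section~2.2]{GHIM}. In this statement, isolated vertices are allowed.

\begin{theorem}[Gir\~ao, Hurley, Illingworth and Michel \cite{GHIM}]\label{thmops}
Let $G$ and $G'$ be disjoint $F$-abundant coloured graphs. Each of the following operations gives an $F$-abundant coloured graph.
\begin{enumerate}[(i)]
\item Join a new vertex to a set of vertices of $G$ of one colour $a$, and give it a colour adjacent to $a$ in $F$.
\item Delete an edge $uv$ of $G$, and identify $u$ and $v$ with vertices of $G'$ of the same respective colours.
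\end{enumerate}
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thmglue}]
Let $a,b,c$ be the three colours, and give the $81$ vertices of $S=[3]^4$ colour $a$. For $i\in[4]$, let $H_i$ be obtained from a new copy of $P$ by replacing $a_j$ with the set $\{s\in S:s_i=j\}$, each vertex of which is joined to $b_j$ and $c_j$. Let $H=H_1\cup\cdots\cup H_4$, with colouring $\sigma$. Thus $H$ consists of $S$ and four hexagons, and it has $105$ vertices.

Edgeless coloured graphs are abundant. By Theorem~\ref{thmops}(i), so are the graph $K_{3,3}$ with sides coloured $b$ and $c$, and the graph $K_{2,27}$ whose large side has colour $a$ and whose other two vertices have colours $b$ and $c$. We obtain $H_i$ by replacing the edges of a perfect matching in the first graph with copies of the second. Hence each $H_i$ is abundant by Theorem~\ref{thmops}(ii).

Let $\xi\colon V(H)\to\Q$. Let $\Phi_i(\xi)$ be the average of $\Psi$, evaluated at the values of $\xi$, over the $27^3$ copies of $P$ in $H_i$ obtained by choosing one vertex for each $a_j$. Let $V$ be the variance of $\xi(s)$ for a uniformly random $s\in S$, and let $V_i$ be the variance of its conditional mean given $s_i$. Apart from the terms $x_j^2$, the form $\Psi$ has degree at most one in $(x_1,x_2,x_3)$. So $\Phi_i$ equals the value of $\Psi$ at the three conditional means, plus $3(V-V_i)$. By \eqref{eqmean},
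\[
\Phi_i\ge-9V_i+3(V-V_i)=3V-12V_i.
\]
The coordinates of $s$ are independent, so $\sum_iV_i\le V$. Therefore $\Phi=\sum_i\Phi_i$ is positive semidefinite. It is nonzero, and it vanishes at $v\mapsto t_{\sigma(v)}$ whenever $t_a+t_b+t_c=0$.

Let $\tau$ be any proper $3$-colouring of $H$. Each term of $\Phi$ involves one vertex or one edge. Hence the average of $\Phi(v\mapsto t_{\tau(v)})$ over the six permutations of $(t_a,t_b,t_c)$ does not depend on $\tau$. When $t_a+t_b+t_c=0$, this average is zero, and so all six values are zero. Now take $(T_a,T_b,T_c)=(0,1,2)$ and substitute $\xi(v)=\lambda_{\tau(v)}\phi(v)$ with $(\lambda_a,\lambda_b,\lambda_c)=(1,-2,1)$. This gives a stress for $(H,\tau)$. By Lemmas~\ref{lemstress} and~\ref{lemhosts}, no colouring of $H$ is $K_3$-abundant. By \cite[Corollary~1.6]{SWYZ}, neither is the uncoloured graph. For the first assertion, take the least $i$ for which $H_1\cup\cdots\cup H_i$ is not abundant. The graphs $H_1\cup\cdots\cup H_{i-1}$ and $H_i$ are abundant and meet in $S$.

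It remains to show that $(H,\sigma)$ is pinchable. Let $G$ be any subgraph with at least three vertices. Suppose that some vertex $v$ has a monochromatic, possibly empty, neighbourhood in $G$. Then either this neighbourhood is a cut, or $G$ is a star and $\{v\}$ is a cut. We may therefore assume that every vertex of $G$ has neighbours of both other colours. If $G$ meets two hexagons, then $S\cap V(G)$ is a cut. Otherwise $G$ lies in one $H_i$ and contains an edge $b_jc_k$ with $j\ne k$. The vertex $c_k$ has a neighbour in $S$, whose only possible neighbour of colour $b$ is $b_k$. Thus $b_k\in V(G)$, and the vertices of colour $c$ separate $b_j$ from $b_k$.
\end{proof}

\subsection{Limitations}

The polynomial lower bounds in Theorem~\ref{thmmain} are proved only for the hosts $G_A$. We have not shown that the graphs with no admissible representation are abundant in all hosts. Such a statement would make abundance itself undecidable. Our counterexample to Question~\ref{quesarith} uses fourteen colours, and the question remains open for $F=K_3$. Finally, Lemma~\ref{lemclosure} only produces solutions by splitting existing ones. It gives nothing for an equation of genus one, so our results do not decide Ruzsa's question.

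\end{document}
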